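\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\Hash}{\mathsf{Hash}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\poly}{poly}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Collision-resistant hashing with quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applebaum, Haramaty, Ishai, Kushilevitz and Vaikuntanathan left open whether a collision-resistant hash function can have degree two over~$\F_2$.
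We give a conditional positive answer.
We construct shrinking quadratic maps whose collisions are at least as hard to find as decoding a random linear code, with each six-bit block of the error confined to a fixed set of 29 vectors.
If this decoding problem is hard, then collision-resistant hash functions exist with degree two and output locality three.
Both parameters are optimal.
The assumption is a new instance of a familiar type, and we do not derive it from an earlier one.

We also prove two unconditional results.
The first determines, up to a constant factor, the exponentially small success probability of the best linearization attack on the decoding problem.
The second shows that the randomized encodings used to bring hash functions down to degree three have no quadratic counterpart.

The construction combines low analytic rank with a cubic obstruction that is special to characteristic two.
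\end{abstract}

\section{Introduction}

A hash function maps long strings to shorter ones, so it always has \emph{collisions}: pairs of distinct inputs with the same image.
Much of cryptography rests on the belief that, for suitable functions, nobody can find one.
Formally, a \emph{hash family} is an efficiently samplable distribution over descriptions of efficiently computable maps $f:\F_2^n\to\F_2^m$ with $m<n$.
We call the description the \emph{key} and $n-m$ the \emph{shrinkage}.
The family is \emph{collision resistant} if polynomial-size circuits, given the key, find a collision with only negligible probability~\cite{Dam}.
It is a basic question how simple such maps can be.

\subsection{Degree and locality}
We use two measures of simplicity, both taken with the key fixed.
The \emph{degree} of~$f$ is the largest degree of one of its coordinates as a multilinear polynomial over~$\F_2$.
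Its \emph{locality} is the largest number of input bits on which one output bit depends.

Degree one is impossible by Gaussian elimination, and locality two is impossible because 2-SAT is easy.
In the other direction, Applebaum, Ishai and Kushilevitz~\cite{AIK} used randomized encodings~\cite{IK} to turn any collision-resistant family in~$\mathrm{NC}^1$ into one of degree three and locality four.
Applebaum, Haramaty, Ishai, Kushilevitz and Vaikuntanathan~\cite{AHIKV} later obtained degree three with linear shrinkage, assuming that short codewords are hard to find in random linear codes.

\subsection{Quadratic maps}
Degree two is the remaining case, and it was posed as an open problem in~\cite{AHIKV}.
Random quadratic maps are believed to be hard to invert, but they are not collision resistant~\cite{AHIKV,BRP,DY}.
Once the difference~$h$ of the two inputs is fixed, the equation $Q(x+h)=Q(x)$ is linear in~$x$, and for a random shrinking map~$Q$ it is often solvable.
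Over fields of odd order matters are worse: collisions can be found in \emph{every} shrinking quadratic map (Lemma~\ref{lem:odd}).
A positive answer therefore needs a structured family, and it has to use the characteristic.

\subsection{Restricted decoding}\label{sec:restricted}
The following problem is our source of hardness.

\medskip
\noindent\textbf{Restricted decoding problem:}
Fix a set $S\subseteq\F_2^r$.
In the problem $\RD_S(t,m)$ one is given independent and uniformly random $H\in\F_2^{m\times rt}$ and $y\in\F_2^m$, and must find $e\in S^t$ with $He=y$.
\medskip

Let $d(S)$ be the largest dimension of an affine subspace contained in~$S$.
If $m\le d(S)t$, one can confine every block of~$e$ to such a subspace and solve a linear system, which succeeds with constant probability.
This is a form of Prange's algorithm~\cite{Pra}, known in the context of hashing as \emph{linearization}~\cite{Saa}.
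For the sets studied in code-based cryptography, the problem is believed to be hard once $m/t$ exceeds $d(S)$ by a constant.
Two examples come from the syndrome-based hash function FSB~\cite{AFS}.
Inverting it is the case where $S$ consists of the unit vectors, with $d(S)=1$.
Finding its collisions is the homogeneous version of the case where $S$ consists of the vectors of weight zero or two, with $d(S)=2$.

The set we need is a quadric together with the origin:
\begin{equation}\label{eq:D}
D=\big\{(a,b)\in\F_2^3\times\F_2^3:\ \ip ab=1\big\}\cup\{(0,0)\}.
\end{equation}
It has 29 elements, and we will see that $d(D)=2$.

\section{Our results}

Define $\tau:\F_2^3\to\F_2^3$ and $\sigma:\F_2^3\to\F_2^6$ by
\[
\tau(s)=(s_2s_3+s_1+s_2,\ \ s_1s_3+s_2+s_3,\ \ s_1s_2+s_3+s_1),\qquad \sigma(s)=\big(s,\tau(s)\big).
\]
The key of our hash function is a uniformly random matrix $H=(H_1,\dots,H_t)$ with blocks $H_j\in\F_2^{m\times 6}$.
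The function is the quadratic map
\begin{equation}\label{eq:hash}
\Hash_H:(\F_2^3)^t\to\F_2^m,\qquad \Hash_H(x_1,\dots,x_t)=\sum_{j=1}^tH_j\,\sigma(x_j).
\end{equation}
It shrinks its input whenever $m<3t$.

\subsection{Collision resistance}
Our main result is a reduction from restricted decoding to finding collisions.

\begin{theorem}[Decoding from collisions]\label{thm:main}
Let $m<3t$.
Suppose that a circuit of size~$T$ finds a collision of $\Hash_H$ with probability~$\eps$ over~$H$.
Then a circuit of size $T+\poly(t)$ solves $\RD_D(t,m)$ with probability at least $\eps/(28t)$.
\end{theorem}

Linearization solves $\RD_D(t,m)$ for $m\le 2t$, which leaves the range $2t<m<3t$.
We need hardness at only one point of this range.

\begin{assumption}\label{ass}
There is an efficiently computable function $m(t)<3t$ such that polynomial-size circuits solve $\RD_D(t,m(t))$ with only negligible probability.
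\end{assumption}

Adding equations cannot make the problem easier, so the weakest choice is $m(t)=3t-1$.
We conjecture that every choice with $m(t)\ge(2+\eps)t$ works, for any constant $\eps>0$.
The assumption says exactly that $(H,e)\mapsto(H,He)$ is one-way for uniform $e\in D^t$.
Indeed, by the leftover hash lemma~\cite{HILL}, the output of this function is within statistical distance $\sqrt{2^m/29^t}$ of uniform.

\begin{corollary}[Optimal degree and locality]\label{cor:main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}
\item There is a collision-resistant family of degree two from $3t$ bits to $m(t)$ bits.
\item There is a collision-resistant family of degree two and locality three, with input length $O(t^2)$ and shrinkage $3t-m(t)$.
\end{enumerate}
Unconditionally, no family of degree one or locality two is collision resistant.
\end{corollary}

If the conjecture above holds, then part~(1) gives output length $(2/3+\eps)n$ on $n$-bit inputs for every small $\eps>0$.

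\begin{remark}
The existence of a collision-resistant family implies $\mathrm{P}\ne\mathrm{NP}$, so some assumption is to be expected.
However, to our knowledge the set~$D$ has not been studied in this role before.
We have not been able to base Assumption~\ref{ass} on the assumption of~\cite{AHIKV}, or on the existence of collision-resistant hashing in general.
In this respect our answer falls short of what is known for degree three.
\end{remark}

\subsection{Unconditional results}
Our first unconditional result tests the assumption against the natural attack.
A \emph{linearization attempt} chooses an affine subspace $A\subseteq\F_2^{6t}$ independently of $(H,y)$ and outputs a uniformly random $e\in A$ with $He=y$, if there is one.
It succeeds if $e\in D^t$.
The subspace may have any dimension, and it need not be contained in~$D^t$ or be a product over the blocks.

\begin{theorem}[Cost of linearization]\label{thm:linearization}
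Let $2t\le m\le 3t$.
Every linearization attempt on $\RD_D(t,m)$ succeeds with probability at most $(7/8)^{m-2t}$.
Some attempt succeeds with probability at least $\frac14(7/8)^{m-2t}$.
\end{theorem}

By the union bound, exponentially many attempts are needed when $m\ge(2+\eps)t$.
The theorem says nothing about other algorithms, including those that choose~$A$ after looking at~$H$.

Our second result explains why the method of~\cite{AIK} stops at degree three.
That method uses the following property of perfect randomized encodings.

\begin{definition}[Collision-preserving encoding]
A map $\hat f:\F_2^n\times\F_2^\rho\to\F_2^{\hat m}$ is a \emph{collision-preserving encoding} of $f:\F_2^n\to\F_2^\ell$ if, for every collision $(x,r),(x',r')$ of~$\hat f$, the pair $x,x'$ is a collision of~$f$.
Its \emph{loss} is $\hat m-\rho-\ell$, the amount by which it reduces the shrinkage.
\end{definition}

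Every function in $\mathrm{NC}^1$ has a polynomial-size cubic encoding of this kind with loss zero~\cite{AIK}.
For quadratic encodings, the loss is bounded from below in terms of the Gowers $U^3$ norm.
Logarithms are to base two.

\begin{theorem}[Loss of quadratic encodings]\label{thm:loss}
Let $C:\F_2^k\to\F_2^\ell$ be any map, and let $f(s,u)=u+C(s)$ for $s\in\F_2^k$ and $u\in\F_2^\ell$.
For every $a\in\F_2^\ell$, every collision-preserving encoding of~$f$ of degree at most two has loss at least
\[
-\log\big\|(-1)^{\ip aC}\big\|_{U^3}.
\]
In particular, if $f$ consists of $t$ copies of $u+s_1s_2s_3$ on disjoint variables, then the loss exceeds $0.19\,t$.
\end{theorem}

A general compiler to degree two would thus have to give up a constant number of bits per cubic gate in the worst case.
No privacy is asked of the encoding here, so relaxing privacy does not avoid the bound.

\subsection{Related results and discussion}
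The map~\eqref{eq:hash} is a close relative of FSB~\cite{AFS} with blocks of eight columns.
That function adds up one random column from each block, selected by three input bits, and it has degree three.
Up to an additive constant, ours is obtained by conditioning the eight columns of each block to sum to zero, which removes the cubic terms.
The point of our analysis is that this conditioning leaves the linearization threshold at $m=2t$.
The cubic construction of~\cite{AHIKV} also applies a random linear map to a fixed expansion of the input.
There, differences of expanded inputs have low Hamming weight, whereas ours lie on a quadric.

Decoding with restrictions other than low weight appears in the signature scheme Wave~\cite{DST} and in work on quantum algorithms~\cite{CLZ,DQI}.
Khattar et al.~\cite{Khattar} study the affine-subspace form of Prange's algorithm in characteristic two.
For Reed--Solomon codes, they propose target sets defined by bent functions as a defence against it.
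The set $D\setminus\{0\}$ is the support of such a function.
What is new here is that~$D$ is the difference set of a quadratic map on more than $d(D)$ bits.

\subsection{Future directions}
The main open problem is to replace Assumption~\ref{ass} by an established one.
Remark~\ref{rem:fsb} gives a concrete route: it would suffice to encode $t$ cubic gates with loss $(1-\Omega(1))t$.
We do not know whether quadratic hashing can achieve output length below $2n/3$, or whether locality three is compatible with linear shrinkage.
We have not analysed quantum attacks on $\RD_D$.

\section{Techniques}

\subsection{Rank and solvability}
The derivative of a quadratic map in a direction~$h$ is an affine map, and a collision with difference~$h$ is a zero of that map.
This suggests separating the random-like maps from the structured ones according to the rank of their derivatives.
If the analytic rank is nearly maximal, then a random derivative is often onto, and the map is broken.

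A secure family must therefore have deficient rank.
We arrange this by splitting the input into blocks.
In characteristic two the bilinear part of a quadratic map is alternating, so each block contributes one less than its size to the rank of a derivative.
With blocks of three bits, the rank is at most $2t$.

Low rank is not enough, because the constant term of the derivative may still lie in the image of its linear part.
On one block, the obstruction to this is governed by the cubic function $\ip h{\tau(h)}$.
The map~$\tau$ is chosen so that this function equals one at every $h\ne0$.
This places all nonzero differences of values of~$\sigma$ on a quadric.

\subsection{Gauss sums}
Both unconditional results rest on the evaluation of quadratic Gauss sums.
For Theorem~\ref{thm:linearization}, such a sum bounds the number of points that~$D$ has on any affine subspace, and the bound multiplies over the blocks.
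For Theorem~\ref{thm:loss}, we expand the collision probability of the encoding in Fourier series.
Each coefficient, as a function of the input, is a quadratic phase on an affine subspace.
An encoding with small loss forces one of these functions to correlate with $(-1)^{\ip aC}$, and the $U^3$ norm limits this correlation.

\section{Warm-up: Three ways to find collisions}

The attacks in this section are elementary.
They show what the construction has to avoid.

\subsection{Odd characteristic}

\begin{lemma}\label{lem:odd}
Let $q$ be odd and $m<n$.
Given a polynomial map $Q:\F_q^n\to\F_q^m$ of degree at most two, a collision can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $L$ be the homogeneous linear part of~$Q$, and find a nonzero $z$ in its kernel.
Then $z\ne-z$ and $Q(z)-Q(-z)=2Lz=0$.
\end{proof}

\subsection{Maps of high rank}
Let $Q:\F_2^n\to\F_2^m$ be quadratic, and write
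\[
Q(x+h)+Q(x)=B_hx+Q(h)+Q(0),
\]
where $(h,x)\mapsto B_hx$ is bilinear and $B_hh=0$.
Following Gowers and Wolf~\cite{GW}, the \emph{analytic rank} of this bilinear map is
\[
\arank(B)=-\log\Pr_{h,x}[B_hx=0]=-\log\Exp_h\,2^{-\rank B_h}.
\]
If $B_h$ is onto, then Gaussian elimination gives a collision $x,x+h$.
For a uniformly random~$h$,
\[
\Pr_h[\rank B_h<m]\le\Exp_h\big[2^{m-\rank B_h}-1\big]=2^{m-\arank(B)}-1.
\]

Now let~$Q$ be uniformly random.
For $h\ne0$, each nonzero $v\in\F_2^m$ satisfies $v^{\mathsf T}B_h=0$ with probability $2^{1-n}$.
Counting $h=0$ separately, the right-hand side above has expectation at most $3\cdot2^{m-n}$.
So when $m\le n-2$, the attack succeeds with probability at least $1/4$.

\subsection{Blocks of two bits}
Consider the analogue of~\eqref{eq:hash} with $t$ blocks of two bits, $m<2t$, and $(s_1,s_2,s_1s_2)$ in place of~$\sigma(s)$.
Every derivative has rank at most~$t$, so the previous attack does not apply when $m>t$.

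Nevertheless, choose a nonzero $h\in\F_2^{2t}$ that is annihilated by the linear part of the hash function.
On each block where $h$ is nonzero, the derivative of $s_1s_2$ is a nonconstant affine function, so we can choose~$x$ on that block to make it vanish.
On the other blocks it vanishes identically.
Then $x,x+h$ is a collision.
This works because the differences in one block contain a subspace whose dimension equals the block size.
With three bits they do not.

\section{The quadratic hash function}

\subsection{The differences of one block}
For $h,s\in\F_2^3$, write
\[
h\times s=(h_2s_3+h_3s_2,\ \ h_1s_3+h_3s_1,\ \ h_1s_2+h_2s_1).
\]

\begin{lemma}[Difference lemma]\label{lem:difference}
We have $\{\sigma(s)+\sigma(s'):s,s'\in\F_2^3\}=D$, and $\sigma(s)+\sigma(s')=0$ only if $s=s'$.
\end{lemma}

\begin{proof}
Put $h=s+s'$.
Expanding the definition of~$\tau$ gives
\[
\sigma(s)+\sigma(s')=\big(h,\ \tau(h)+h\times s\big),
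\]
which is zero if and only if $h=0$.
We have $\ip h{h\times s}=0$, since each monomial occurs twice.
Using $h_i^2=h_i$, we also have
\begin{align*}
\ip h{\tau(h)}&=h_1h_2h_3+h_1h_2+h_2h_3+h_1h_3+h_1+h_2+h_3\\
&=1+(1+h_1)(1+h_2)(1+h_3).
\end{align*}
This equals one for every $h\ne0$, so every difference lies in~$D$.

Conversely, for $h\ne0$ the map $s\mapsto h\times s$ has kernel $\{0,h\}$, so its image is the whole plane orthogonal to~$h$.
Hence $\tau(h)+h\times s$ runs over all four vectors~$b$ with $\ip hb=1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
We hide the target vector in a random block of the key, as in the classical reductions for knapsack hash functions~\cite{IN}.

Let $(H,y)$ be an instance of $\RD_D(t,m)$.
Choose $j\in[t]$ and $z\in D\setminus\{0\}$ uniformly at random.
Sample $H_j'\in\F_2^{m\times6}$ uniformly subject to $H_j'z=y$, and let $H'$ be~$H$ with its $j$-th block replaced by~$H_j'$.
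For each fixed $(j,z)$, the matrix~$H'$ is uniformly distributed, because $y$ is uniform and independent of~$H$.
Therefore $H'$ is a correctly distributed key and is independent of $(j,z)$.

Run the collision finder on~$H'$.
With probability~$\eps$ it returns a collision $x,x'$.
In that case define $e=(e_1,\dots,e_t)$ by $e_i=\sigma(x_i)+\sigma(x_i')$.
By Lemma~\ref{lem:difference}, $e$ is a nonzero element of~$D^t$, and it satisfies $H'e=0$.
At least one of the $28t$ possible pairs $(j,z)$ has $e_j=z$.
By independence, the pair we chose has this property with conditional probability at least $1/(28t)$.

When it does, let $e^*\in D^t$ be~$e$ with its $j$-th block set to zero.
Then
\[
He^*=\sum_{i\ne j}H_ie_i=H_j'z=y,
\]
so $e^*$ solves the instance.
The random choices of the reduction can be fixed by averaging, which completes the proof.
\qed

\subsection{The proof of Corollary~\ref{cor:main}}
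Part~(1) is immediate from Theorem~\ref{thm:main}.

For part~(2) we apply the locality construction of~\cite{AIK}.
Each output bit of $\Hash_H$ has the form $T_1+\dots+T_k$ with $k=6t$, where each~$T_i$ is a monomial of degree at most two times a key-dependent constant.
For this output bit, introduce new input bits $r_1,\dots,r_k$ and $r_1',\dots,r_{k-1}'$, and put $r_0'=r_k'=0$.
Replace the output bit by the $2k$ bits
\[
T_i+r_i\quad\text{and}\quad r_{i-1}'+r_i+r_i'\qquad(1\le i\le k).
\]
Each of these has degree at most two and depends on at most three input bits.
Their sum is the original output bit.
Together with~$x$, they determine first the~$r_i$ and then the~$r_i'$.

Doing this for all output bits, with fresh variables each time, therefore gives a collision-preserving encoding of $\Hash_H$.
Both the input and the output grow by $(12t-1)m$ bits, so the shrinkage is unchanged.

For the last assertion, collisions of a shrinking affine map are given by the kernel of its linear part.
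If $f:\F_2^n\to\F_2^m$ has locality two and $m<n$, choose~$x$ uniformly at random.
At most $2^m\le2^{n-1}$ inputs are alone in their fibre, so with probability at least $1/2$ some $x'\ne x$ has $f(x')=f(x)$.
For each $i\in[n]$, the conditions $f(x')=f(x)$ and $x_i'\ne x_i$ form an instance of 2-SAT.
Solving these $n$ instances finds a collision.
\qed

\begin{remark}
The derivative attack fails directly against $\Hash_H$.
For a fixed direction $h\ne0$, the vector $(\sigma(x_j+h_j)+\sigma(x_j))_{j\in[t]}$ takes at most $4^t$ values as $x$ varies, and all of them are nonzero.
So a collision with difference~$h$ exists with probability at most $2^{2t-m}$ over the key.
\end{remark}

\section{Linearization attacks}

In this section we prove Theorem~\ref{thm:linearization}, beginning with a single block.

\subsection{Points of $D$ on affine subspaces}

\begin{lemma}\label{lem:flat}
If $A\subseteq\F_2^6$ is an affine subspace of dimension~$j$, then
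\[
|A\cap D|\le2^j(7/8)^{j-2}.
\]
\end{lemma}

\begin{proof}
The bound is trivial for $j\le2$, so assume $j\ge3$.
Let $p(a,b)=\ip ab$, and let
\[
\omega(z,w)=p(z+w)+p(z)+p(w)
\]
be its polar form, which is nondegenerate.
Since $\sum_z(-1)^{p(z)}=8$, the substitution $z\mapsto z+w$ gives
\[
\sum_{z\in\F_2^6}(-1)^{p(z)+\omega(z,w)}=8\,(-1)^{p(w)}.
\]
Write $A=z_0+U$, and let $U^\perp$ be the orthogonal complement of~$U$ with respect to~$\omega$.
Then $\mathbf 1_A(z)=\Exp_{w\in U^\perp}(-1)^{\omega(z+z_0,w)}$, and so
\[
\sum_{z\in A}(-1)^{p(z)}=8\,\Exp_{w\in U^\perp}(-1)^{p(w)+\omega(z_0,w)}\ge8\Big(\frac2{|U^\perp|}-1\Big)=2^{j-2}-8.
\]
The inequality holds because the term $w=0$ equals~$1$ and the others are at least~$-1$.

It follows that $p$ equals one at no more than $3\cdot2^{j-3}+4$ points of~$A$.
For $j=3$ the number of such points is even, as $p$ has degree two, so it is at most six.
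Allowing for the origin, $|A\cap D|$ is at most $7$, $11$, $17$ and $29$ for $j=3,4,5,6$.
The claimed bounds for these values of~$j$ are at least $7$, $12$, $21$ and $37$.
\end{proof}

The lemma is tight for $j=2$ and $j=3$.
On the subspace
\[
U_3=\big\{\big(a,(a_1+a_2,a_2,0)\big):a\in\F_2^3\big\}
\]
we have $p=a_1+a_2+a_1a_2$, so seven of its eight points lie in~$D$.
Its two-dimensional subspace~$U_2$ given by $a_3=0$ is contained in~$D$.
In particular, $d(D)=2$.

\begin{lemma}\label{lem:product}
If $A\subseteq(\F_2^6)^t$ is an affine subspace of dimension~$K$, then
\[
|A\cap D^t|\le2^K(7/8)^{K-2t}.
\]
\end{lemma}

\begin{proof}
Let $W_i$ be the space of differences of points of~$A$ that vanish on the first $i-1$ blocks.
Let $j_i$ be the dimension of the projection of~$W_i$ to the $i$-th block.
Then $j_i=\dim W_i-\dim W_{i+1}$, so $j_1+\dots+j_t=K$.
Once the first $i-1$ blocks of a point of~$A$ are fixed, its $i$-th block ranges over an affine subspace of dimension~$j_i$.
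By Lemma~\ref{lem:flat}, at most $2^{j_i}(7/8)^{j_i-2}$ of these values lie in~$D$.
Multiplying over~$i$ gives the result.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:linearization}}
We may assume that~$A$ is fixed; let $K$ be its dimension.
The map $e\mapsto He+y$ is a uniformly random affine map, so its distribution is invariant under translations of~$e$.
Consequently every point of~$A$ is output with the same probability~$\pi$.
Clearly $\pi\le2^{-K}$, and also $\pi\le\Pr[He=y]=2^{-m}$.
By Lemma~\ref{lem:product}, the success probability is
\[
\pi\,|A\cap D^t|\le2^{K-\max\{K,m\}}(7/8)^{K-2t}.
\]
If $K\ge m$, this is at most $(7/8)^{m-2t}$.
If $K<m$, it equals $(4/7)^{m-K}(7/8)^{m-2t}$, which is smaller still.

For the lower bound, take $A=U_3^{\,m-2t}\times U_2^{\,3t-m}$, which has dimension~$m$.
The restriction of~$H$ to~$A$ is invertible with probability $\prod_{i=1}^m(1-2^{-i})>1/4$.
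In that case the output is uniform on~$A$, and so it lies in~$D^t$ with probability $(7/8)^{m-2t}$.
\qed

\section{The loss of quadratic encodings}

For $g:\F_2^k\to\mathbb R$, the Gowers $U^3$ norm is given by
\[
\|g\|_{U^3}^8=\Exp_{s,h_1,h_2,h_3}\prod_{c\in\{0,1\}^3}g(s+c_1h_1+c_2h_2+c_3h_3).
\]
We need two standard facts~\cite{TV}.
First, $|\Exp g|\le\|g\|_{U^3}$.
Second, the norm is unchanged when $g$ is multiplied by $(-1)^q$ for a polynomial~$q$ of degree at most two.

\subsection{Partial Gauss sums}

\begin{lemma}\label{lem:gauss}
Let $P(s,w)$ be a polynomial over~$\F_2$ of degree at most two, and put $\psi(s)=\Exp_w(-1)^{P(s,w)}$.
Then every $g:\F_2^k\to\{-1,1\}$ satisfies
\[
\big(\Exp_s\,\psi(s)g(s)\big)^2\le\|g\|_{U^3}\;\Exp_s\,\psi(s)^2.
\]
\end{lemma}

\begin{proof}
By Dickson's theorem~\cite[Chapter~15]{MS}, after a linear change of the variables~$w$ we can write
\[
P(s,w)=P_0(s)+w_1w_2+\dots+w_{2r-1}w_{2r}+\sum_iL_i(s)w_i,
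\]
with $P_0$ of degree at most two and each $L_i$ affine.
Averaging over the pair $w_{2i-1},w_{2i}$ gives a factor $\frac12(-1)^{L_{2i-1}L_{2i}}$.
Averaging over $w_i$ with $i>2r$ gives a factor $\mathbf 1[L_i=0]$.
Hence either $\psi=0$, and there is nothing to prove, or $\psi=2^{-r}\mathbf 1_A(-1)^q$ for an affine subspace~$A$ and a polynomial~$q$ of degree at most two.

Let $\alpha$ be the density of~$A$, and let $\beta=|\Exp\,\mathbf 1_A(-1)^qg|$.
Then $\beta\le\alpha$.
Also $\mathbf 1_A$ is an average of functions $(-1)^L$ with~$L$ affine, so the two facts above give $\beta\le\|g\|_{U^3}$.
Therefore
\[
(\Exp\,\psi g)^2=4^{-r}\beta^2\le4^{-r}\alpha\,\|g\|_{U^3}=\|g\|_{U^3}\,\Exp\,\psi^2.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:loss}}
Let $\hat f(s,u,r)$ be the encoding, with $r\in\F_2^\rho$ and values in $\F_2^{\hat m}$.
Put $g=(-1)^{\ip aC}$, and define
\[
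\kappa(s,s')=\Pr_{u,r,u',r'}\big[\hat f(s,u,r)=\hat f(s',u',r')\big].
\]
Since the encoding preserves collisions, the event in this probability implies
\begin{equation}\label{eq:forced}
u+u'=C(s)+C(s').
\end{equation}
If moreover $s=s'$, then $u=u'$, and collision preservation forces $r=r'$.
Thus $\kappa(s,s)=2^{-\ell-\rho}$.
On the other hand, two independent samples from a distribution on $\F_2^{\hat m}$ agree with probability at least $2^{-\hat m}$, so $\Exp_{s,s'}\kappa(s,s')\ge2^{-\hat m}$.

For $v\in\F_2^{\hat m}$, let
\[
\psi_v(s)=\Exp_{u,r}(-1)^{\ip v{\hat f(s,u,r)}+\ip au}.
\]
By orthogonality of characters and~\eqref{eq:forced},
\[
\Exp_v\,\psi_v(s)\psi_v(s')=\kappa(s,s')\,g(s)g(s').
\]
The exponent defining $\psi_v$ has degree at most two, so Lemma~\ref{lem:gauss} applies.
We obtain
\begin{align*}
2^{-\hat m}\le\Exp_{s,s'}\kappa(s,s')
&=\Exp_v\big(\Exp_s\,\psi_v(s)g(s)\big)^2\\
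&\le\|g\|_{U^3}\,\Exp_v\Exp_s\,\psi_v(s)^2
=\|g\|_{U^3}\,2^{-\ell-\rho}.
\end{align*}
Taking logarithms gives $\hat m-\rho-\ell\ge-\log\|g\|_{U^3}$, as claimed.

For $t$ disjoint cubic gates, let $a$ be the all-ones vector.
The third derivative of $s_1s_2s_3$ in directions $h,h',h''$ is $\ip{h\times h'}{h''}$.
Moreover $h\times h'=0$ exactly when $h$ and $h'$ are linearly dependent, which happens with probability $11/32$.
Hence $\|g\|_{U^3}^8=(11/32)^t$, and the loss is at least $\frac t8\log\frac{32}{11}>0.19\,t$.
\qed

\begin{remark}\label{rem:fsb}
Loss~$t$ is achievable for $t$ disjoint gates, by encoding each $u+s_1s_2s_3$ as $(s_1,\ s_2s_3+r,\ u+s_1r)$.
Any constant-factor improvement would base quadratic hashing on the collision resistance of FSB with blocks of eight columns and $m=(2+\eps)t$ rows, for small enough $\eps>0$.

Indeed, with high probability the coefficient vectors of the $t$ cubic monomials of FSB are linearly independent.
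After an invertible change of output coordinates, the function is then $\big(C(s)+Q_1(s),\,Q_2(s)\big)$, where $C$ lists these monomials and $Q_1,Q_2$ are quadratic.
Let $\hat f$ be a quadratic collision-preserving encoding of $u+C(s)$ with loss~$\lambda$.
Then
\[
(s,u,r)\longmapsto\big(\hat f(s,u,r),\ u+Q_1(s),\ Q_2(s)\big)
\]
is quadratic and has shrinkage $3t-m-\lambda$.
In any of its collisions we have $s\ne s'$, and $s,s'$ is a collision of FSB.
\end{remark}

\end{document}
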